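\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}

\title[Embeddings in the metastable range]{Embeddings of affine schemes\\ in the metastable range}
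\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a finite morphism $X\to S$ of affine schemes of finite type over a field or over $\Z$ to lift to a closed embedding into $\A^r_S$. Under mild conditions on the ramification, it holds for $r$ down to half the dimension of $S$, where the closed point sieve gives density zero. The condition consists of the local conditions at closed points and one linear global condition. We deduce an algebraic version of Haefliger's embedding theorem. In characteristic two, the global condition is automatic for unramified morphisms, and embeddings of $n$-dimensional schemes into affine space of dimension about $3n/2$ can be detected by counting points.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an affine scheme of dimension $n$ over a finite field $\F_q$, and choose a morphism $X\to\A^N$ at random.

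\begin{question}
If the probability of obtaining a closed embedding is zero, when does a closed embedding exist all the same?
\end{question}

Poonen's closed point sieve \cite{Poonen} proves existence statements by writing a density as a product of local factors. It succeeds when the product is non-zero. Lindner \cite[Lemma~4.4, Example~4.6]{Lindner} exhibited the limit of the method for quasismooth hypersurfaces in toric varieties: once the codimension of the bad condition is at most the dimension of the set of points where it is tested, the density is zero, although every local factor may be positive. For embeddings of smooth varieties, the limit is $N=2n+1$. In the range $N\geq 2n+1$, Nguyen \cite{Nguyen} used the sieve to show that a smooth quasi-projective variety embeds into $\PP^N_{\F_q}$ unless it has too many closed points of some degree, see also \cite{Sieve}. The same bound $2n+1$ holds for smooth affine varieties over infinite fields \cite{Kaliman,Srinivas}, and it cannot be lowered in general \cite{BMS}, see also \cite{FvS}.

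In differential topology, much more is known. Haefliger \cite{Haefliger} showed that in the \emph{metastable range} $2N\geq 3n+3$, a closed $n$-manifold $Y$ embeds into $\mathbb R^N$ if and only if there is an antisymmetric map $Y\times Y\to\mathbb R^N$ that vanishes exactly on the diagonal. We prove an algebraic and arithmetic theorem of this kind, in the same range.

By Noether normalization, it is natural to fix a finite morphism $\pi\colon X\to S$ and to ask for the remaining coordinates. Call a morphism $s\colon X\times_SX\to\A^r$ \emph{isovariant} if $s(y,x)=-s(x,y)$ and the scheme $s^{-1}(0)$ is the diagonal. For a point $P\in S$, let $c(P)$ be the maximum of $\dim_{\kappa(x)}\Omega_{X/S}\otimes\kappa(x)$ over the points $x$ above $P$. Let $d(\pi)$ be the least integer $d\geq0$ such that
$$\dim\overline{\{P\}}+\max\{0,\,3c(P)-2\}\leq d$$
for all $P\in S$ whose fiber has degree at least three. We have $d(\pi)\leq\dim X$ if $\pi$ is unramified, and also if $\pi$ is a general Noether normalization of a smooth variety.

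\begin{theorem}\label{T:main}
Let $S$ be an affine scheme of finite type over a field or over $\Z$. Let $\pi\colon X\to S$ be a finite morphism that is unramified at all points of residue characteristic two. Suppose that $2r\geq d(\pi)+3$. Then there is a closed embedding $X\hookrightarrow\A^r_S$ over $S$ if and only if
\begin{enumerate}[\normalfont (i)]
\item for each closed point $P\in S$ with finite residue field, the fiber $X_P$ embeds into $\A^r_{\kappa(P)}$, and
\item there is an isovariant morphism $X\times_SX\to\A^r$.
\end{enumerate}
In this case, for every zero-dimensional closed subscheme $Z\subseteq S$, every closed embedding $X_Z\hookrightarrow\A^r_Z$ extends to a closed embedding $X\hookrightarrow\A^r_S$.
\end{theorem}

Condition (ii) is linear: it says that a certain module has $r$ generators (Lemma~\ref{L:module}). We state two consequences.

\begin{theorem}\label{T:haefliger}
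Let $X$ be a smooth affine variety of dimension $n$ over an infinite field of characteristic different from two, and let $2N\geq3n+3$. Then $X$ has a closed embedding into $\A^N$ if and only if there are a finite morphism $\pi\colon X\to\A^n$ with $d(\pi)\leq n$ and an isovariant morphism $X\times X\to\A^N$ whose first $n$ components are $\pi(x)-\pi(y)$.
\end{theorem}

\begin{theorem}\label{T:two}
Let $X$ be an affine scheme of finite type and dimension $n\geq1$ over a field $k$ of characteristic two. Suppose that $2N\geq3n+3$ and that $X$ has an unramified morphism to $\A^{N-2}$.
\begin{enumerate}[\normalfont (1)]
\item If $k$ is infinite, then $X$ has a closed embedding into $\A^N$.
\item If $k$ is finite, then $X$ has a closed embedding into $\A^N$ if and only if, for every $e\geq 1$, it has at most as many closed points of degree $e$ as $\A^N$.
\end{enumerate}
\end{theorem}

\begin{remark}
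\begin{enumerate}[(1)]
\item Over a finite field, the embeddings in Theorem~\ref{T:main} typically have density zero as soon as $r\leq\dim S$, see Lemma~\ref{L:zero}.
\item Theorem~\ref{T:main} is a statement on the number of generators of a finite algebra. For rings of integers, the local-global principle with $r\geq2$ is due to Pleasants \cite{Pleasants}, and densities of generating tuples are studied in \cite{KMP}. Over a base of dimension $d$, First and Reichstein \cite{FR} bound the number of generators by $d$ plus the number needed in the fibers. See \cite{FRW,SW} for refinements and lower bounds. I know of no earlier exact criterion for $r\leq d$.
\item Theorem~\ref{T:two} applies for instance to every affine scheme that is \'etale over $\A^n$. The bound is then within two of the embedding dimension $\lfloor3n/2\rfloor+1$ of Stein manifolds \cite{EG,Schurmann}.
\item Condition (ii) cannot be omitted, and Theorem~\ref{T:main} fails for $2r=d(\pi)+1$, see Examples~\ref{E:sphere} and~\ref{E:sharp}.
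\item In characteristic different from two, we verify (ii) only in special cases. The method is affine. It does not apply to Poonen's conjectural Bertini theorem for projective schemes over $\Z$.
\end{enumerate}
\end{remark}

An embedding $f$ gives the isovariant morphism $f(x)-f(y)$. To go back, we turn the components of an isovariant morphism into differences one at a time. Each component matters only on the set where all the others vanish. This idea is the removal of singularities of Gromov and Eliashberg \cite{GE}, \cite[\S2.1]{Gromov}. It needs general position, which is not available over finite residue fields. We therefore divide the closed points of $S$ into two classes, in the spirit of Poonen's sieve. At points with large residue field, general position follows from a counting argument whose threshold is independent of all choices. At the finitely many remaining points, we stay close to a fixed local embedding.

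Section~\ref{S:facts} introduces the module of antisymmetric functions, and Section~\ref{S:sections} gives a criterion for such a function to be a difference. Theorem~\ref{T:main} is proved in Section~\ref{S:sieve}. Section~\ref{S:applications} contains the proofs of Theorems~\ref{T:haefliger} and~\ref{T:two} and the examples.

\section{Facts on pairs of points}\label{S:facts}

Until the end of Section~\ref{S:sieve}, we keep the hypotheses of Theorem~\ref{T:main}. Write $S=\Spec R$, $X=\Spec A$ and $d=d(\pi)$. A scheme of negative dimension is empty.

\subsection{Antisymmetric functions}
Let $\sigma$ be the involution of $D:=A\otimes_RA$ that exchanges the factors, let $C\subseteq D$ be its ring of invariants, and let $I\subseteq D$ be the ideal of the diagonal. Put
$$M:=\{m\in I\mid\sigma m=-m\}.$$
This is a $C$-module, and $C$ and $M$ are finite over $R$. For $a\in A$, set
$$\delta a:=a\otimes1-1\otimes a\in M,\qquad\tau a:=a\otimes1+1\otimes a\in C.$$
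These maps are $R$-linear and satisfy
\begin{equation}\label{E:leibniz}
\delta(a^2)=\tau a\cdot\delta a,\qquad 2\,\delta(ab)=\tau a\cdot\delta b+\tau b\cdot\delta a.
\end{equation}

\begin{lemma}\label{L:module} \
\begin{enumerate}[\normalfont (1)]
\item A subset of $M$ generates the ideal $I$ if and only if it generates the $C$-module $M$. In particular, $\delta A$ generates $M$, and isovariant morphisms to $\A^r$ are the same as generating $r$-tuples of $M$.
\item Elements $f_1,\dots,f_r$ generate the $R$-algebra $A$ if and only if $\delta f_1,\dots,\delta f_r$ generate $M$.
\item Modulo the annihilator of $M$, the $R$-algebra $C$ is generated by $\tau A$.
\end{enumerate}
These statements remain true after localizing $R$.
\end{lemma}

\begin{proof}
Consider the ideals $\mathfrak t=\{\rho+\sigma\rho\mid\rho\in D\}$ and $\mathfrak z=\{z\in C\mid zI=0\}$ of $C$. Suppose that a maximal ideal $\qq$ contains both, and let $\mathfrak Q$ be any prime of $D$ above $\qq$. As $2\in\mathfrak t$, every $\rho-\sigma\rho$ lies in $\mathfrak Q$. So $\mathfrak Q$ is a point of the diagonal of residue characteristic two. There $I/I^2=\Omega_{A/R}$ vanishes, and $I_{\mathfrak Q}=0$ by Nakayama's lemma. Hence $I_\qq=0$, which contradicts $\mathfrak z\subseteq\qq$. We can thus write
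$$1=\theta+\sigma\theta+z,\qquad\theta\in D,\ z\in\mathfrak z.$$
This identity persists under localization.

(1) The ideal $I$ is generated by $\delta A\subseteq M$, which gives one implication. Conversely, let $m\in M$ and $m=\sum\rho_is_i$ with $\rho_i\in D$ and $s_i\in M$. Then
$$m=\theta m-\sigma(\theta m)=\sum\bigl(\theta\rho_i+\sigma(\theta\rho_i)\bigr)s_i\in\sum Cs_i.$$

(2) The $\delta f_i$ generate $I$ if and only if $f\colon X\to\A^r_S$ is a monomorphism. A finite monomorphism is a closed embedding.

(3) Any $c\in C$ is congruent to $c\theta+\sigma(c\theta)$ modulo $\mathfrak z$. The latter is a sum of elements $a\otimes b+b\otimes a=\tau a\cdot\tau b-\tau(ab)$.
\end{proof}

\subsection{The scheme of pairs}
Define $H:=\Proj\Sym_CM$, with its line bundle $\mathcal L:=\mathcal O(1)$. Elements of $M$ give sections of $\mathcal L$. One may think of a point of $H$ as an unordered pair of points, possibly infinitely near, in a fiber of $\pi$.

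\begin{lemma}\label{L:H} \
\begin{enumerate}[\normalfont (1)]
\item The map $\delta$ defines a closed embedding $H\hookrightarrow\Proj\Sym_R(A/R\cdot1)$.
\item Let $P\in\pi(X)$ and $c=c(P)$. The geometric fiber of $H$ over $P$ has dimension at most $\max\{0,c-1\}$, and its tangent spaces have dimension at most $2c$.
\item For every prime $\qq$ of $C$, the module $M_\qq$ is generated by fewer than $r$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism is defined because $\delta A$ generates $M$. The preimage of the standard open set given by $a\in A$ is the affine open set $\{\delta a\neq0\}$. Its ring is generated over $C$ by the fractions $\delta b/\delta a$, and the annihilator of $M$ maps to zero in it. By \eqref{E:leibniz}, the $R$-algebra generated by these fractions contains $\tau a$, and then every $\tau b$. By Lemma~\ref{L:module}~(3), it is the whole ring.

(2) Outside the diagonal, $\sigma$ acts freely. There $\Spec D\to\Spec C$ is an \'etale double cover, $M$ is invertible, and $H\to\Spec C$ is an isomorphism. This part of the geometric fiber of $H$ is covered \'etale by an open subset of the square of the geometric fiber of $X$, so it satisfies both bounds. Near a diagonal point where $\pi$ is unramified, $I$ and $M$ vanish, and $H$ has no points.

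For the remaining diagonal points, $2$ is invertible at $P$. Then $C$ and $M$ are the two eigenspaces of $\sigma$, and their formation commutes with base change. So we may assume that $R$ is an algebraically closed field and that $A$ is local with generators $x_1,\dots,x_c$. The algebra $D$ is generated by $u_i:=\tau x_i$ and $v_i:=\delta x_i$. Hence $C$ is generated by the $u_i$ and the $v_iv_j$, and $M$ is generated by the $v_i$. In particular $\dim H\leq c-1$. On the chart $\{v_1\neq0\}$, put $w_i=v_i/v_1$. The relations $(v_iv_j)\cdot v_1=(v_1v_i)\cdot v_j$ in $M$ give $v_iv_j=v_1^2w_iw_j$. So the ring of this chart is generated by the $2c$ elements $u_1,\dots,u_c,v_1^2,w_2,\dots,w_c$. The other charts are similar.

(3) Let $\qq$ lie over $P$. The projective space of $M\otimes\kappa(\qq)$ is contained in the fiber of $H$, so $M_\qq$ has $\max\{1,c\}$ generators by (2). We have $r\geq2$. If $c\geq2$, then $X_P$ has degree at least three, so $2r\geq d+3\geq3c+1$ and $r>c$.
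\end{proof}

\subsection{Elementary transformations}
The group $E_r(C)$ generated by the elementary matrices acts on the generating $r$-tuples of $M$.

\begin{lemma}\label{L:elementary}
Let $\mathfrak a\subseteq R$ be an ideal with $R/\mathfrak a$ artinian. Then $E_r(C)$ acts transitively on the generating $r$-tuples of $M/\mathfrak aM$.
\end{lemma}

\begin{proof}
The group $E_r(C)$ surjects onto the product of the groups $E_r(B)=SL_r(B)$, where $B$ runs through the local factors of $C/\mathfrak aC$. Fix $B$, and let $\mu$ be the minimal number of generators of $M\otimes_CB$. By Lemma~\ref{L:H}~(3), $\mu<r$. Any generating tuple contains $\mu$ generators. Using $SL_r(B)$, we move them to the first $\mu$ places and make the other entries zero. Two tuples of this form differ by a matrix $g\in GL_\mu(B)$, hence by $\operatorname{diag}(g,1,\dots,1,\det g^{-1})\in SL_r(B)$.
\end{proof}

\section{Sections restricted to subschemes of length two}\label{S:sections}

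Let $T:=\Hilb^2(H/S)$ be the scheme of subschemes of length two in the fibers of $H\to S$. It is projective over $S$. It carries a vector bundle $\mathcal E$ of rank two, whose fiber at a geometric point $\eta\subseteq H$ is $H^0(\eta,\mathcal L)$. Restriction gives an $R$-linear map $M\to H^0(T,\mathcal E)$, and each of the maps $M\to H^0(\eta,\mathcal L)$ is $C$-linear. For $s_1,\dots,s_j\in M$, let $Z(s_1,\dots,s_j)\subseteq T$ be the common zero scheme.

\subsection{Dimension of $T$}

\begin{lemma}\label{L:T}
The bundle $\mathcal E$ is generated by $\delta A$, and $\dim T\leq d$.
\end{lemma}

\begin{proof}
Linear forms restrict surjectively to any subscheme of length two of a projective space. So the first claim follows from Lemma~\ref{L:H}~(1).

If $X_P$ has degree at most two, the same lemma shows that $H_P$ has degree at most one, so $T_P$ is empty. Otherwise let $c=c(P)$, and apply Lemma~\ref{L:H}~(2). For $c=0$, the fiber $T_P$ is finite. For $c\geq1$, the pairs of distinct points form a family of dimension at most $2c-2$. The points with a tangent direction form a family of dimension at most $(c-1)+(2c-1)=3c-2$. In all cases where $T_P$ is non-empty, $\dim\overline{\{P\}}+\dim T_P\leq d$.
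\end{proof}

\subsection{Surjectivity of $\delta$}
For $s=(s_1,\dots,s_r)\in M^r$ and $1\leq l\leq r$, define
$$M_l(s):=M\Big/\sum_{i\neq l}Cs_i,\qquad Q_l(s):=\delta A+\sum_{i\neq l}Cs_i\subseteq M.$$
Thus $Q_l(s)$ is the $R$-module of elements that are differences modulo the $s_i$ with $i\neq l$.

\begin{lemma}\label{L:surj}
Let $\pp$ be a prime of $R$. Suppose that $s$ generates $M_\pp$ and that $Z(s_i\mid i\neq l)$ has no point over $\pp$. Then $M_l(s)_\pp$ is generated by $s_l$ as an $R_\pp$-module, and $Q_l(s)_\pp=M_\pp$.
\end{lemma}

\begin{proof}
Localize at $\pp$. Then $M_l(s)$ is a cyclic $C$-module with generator $s_l$, say $M_l(s)\cong C/\mathfrak c$. The subscheme of $H$ cut out by the $s_i$ with $i\neq l$ is $\Proj\Sym_CM_l(s)\cong\Spec C/\mathfrak c$. Its geometric fiber over $\pp$ is finite and contains no subscheme of length two, so it has length at most one. By Nakayama's lemma, $R\to C/\mathfrak c$ is surjective. This proves the first claim. It also shows that every $R$-submodule of $M_l(s)$ is a $C$-submodule. As $\delta A$ generates $M$ over $C$, the second claim follows.
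\end{proof}

\section{Sieving closed points}\label{S:sieve}

\subsection{Points with large residue field}
The next lemma replaces the choice of a general section. It is essential that the exceptional set depends neither on the subschemes $T_i$ nor on the submodule $K$. For later use, we state it for an arbitrary $T$.

\begin{lemma}[Large residue fields]\label{L:large}
Let $T$ be a scheme of finite type over $S$ with a vector bundle $\mathcal E$ of rank two. Let $V$ be a finite $R$-module with an $R$-linear map $V\to H^0(T,\mathcal E)$, and let $\lambda\geq1$. There is a finite set $\Sigma_0$ of closed points of $S$, all with finite residue field, that has the following property.

Let $T_1,\dots,T_\lambda$ be subschemes of $T$ lying over $S\setminus\Sigma_0$, each of them open in the zero scheme of some subset of $V$. Let $K\subseteq V$ be a submodule that generates $\mathcal E$ on every $T_i$. Then each coset of $K$ in $V$ contains an element $v$ with
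$$\dim\bigl(T_i\cap Z(v)\bigr)\leq\dim T_i-2\quad\text{for all non-empty }T_i.$$
\end{lemma}

\begin{proof}
For a geometric point $\bar P$ of $S$, subspaces $F,G\subseteq V_{\bar P}$ and a vector $w\in V_{\bar P}$, consider
\begin{equation}\label{E:family}
\{(t,u)\in T_{\bar P}\times G\mid F\text{ vanishes at }t,\ (w+u)(t)=0\}.
\end{equation}
Choose a surjection $R^\nu\to V$, and describe $F$ and $G$ by $\nu$ spanning vectors each. Then, up to a product with an affine space, all the schemes \eqref{E:family} are geometric fibers of a single morphism of finite type between noetherian schemes. So the number of their irreducible components is bounded by a constant $\beta$ \cite[9.7.9]{EGA}. Let $\Sigma_0$ be the set of closed points of $S$ whose residue field has at most $\lambda\beta$ elements. This set is finite.

Let $w_0+K$ be the given coset, and let $y_1,\dots,y_m$ generate $K$. We will choose $a_1,\dots,a_m\in R$ successively. Put $w_j=w_{j-1}+a_jy_j$ and
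$$B_{i,j}:=\Bigl\{(t,\xi_{j+1},\dots,\xi_m)\in T_i\times\A^{m-j}\Bigm| w_j(t)+\sum_{h>j}\xi_hy_h(t)=0\Bigr\}.$$
Since $K$ generates $\mathcal E$ on $T_i$, the scheme $B_{i,0}$ is a bundle of affine spaces of dimension $m-2$ over $T_i$. Moreover, $B_{i,j}$ is cut out in $B_{i,j-1}$ by $\xi_j=a_j$. It suffices to choose $a_j$ such that $\xi_j-a_j$ vanishes identically on no irreducible component $\Gamma$ of any $B_{i,j-1}$. Indeed, the dimension then drops at each step, and $B_{i,m}=T_i\cap Z(w_m)$.

If the generic point of $\Gamma$ lies over the prime $\pp$, then the values of $a_j$ excluded by $\Gamma$ form at most one coset of $\pp$. Suppose that $R/\pp$ is finite. Then $\Gamma$ is a component of the fiber of $B_{i,j-1}$ over $\pp$. Geometrically, this fiber is open in the product of an affine space and a scheme \eqref{E:family}. Hence at most $\lambda\beta<\#R/\pp$ cosets of $\pp$ are excluded in total. By the Chinese remainder theorem, some coset of an ideal of finite index avoids all excluded cosets of this kind. The other excluded cosets are finitely many and have infinite index. By Neumann's lemma \cite{Neumann}, a group is not a finite union of cosets of subgroups of infinite index. So a suitable $a_j$ exists.
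\end{proof}

\subsection{Points with small residue field}
From now on, assume (i) and (ii). Let $Z=\Spec R/\mathfrak b$ be zero-dimensional or empty, and fix a closed embedding $X_Z\hookrightarrow\A^r_Z$. Apply Lemma~\ref{L:large} to the $T$ and $\mathcal E$ of Section~\ref{S:sections}, with $V=M$ and $\lambda=2^r$. Let $\Sigma$ be the union of $\Sigma_0$ and the support of $Z$, and let $\nn$ be the product of the maximal ideals in $\Sigma$. Choose $e\geq1$ with $\nn^e\subseteq\mathfrak b$.

We write $T^\circ$ and $Z^\circ(\dots)$ for the parts of $T$ and $Z(\dots)$ over $S\setminus\Sigma$. Multiplying a submodule of $M$ by a power of $\nn$ does not change the subsheaf of $\mathcal E$ that it generates on $T^\circ$.

\begin{lemma}[Small residue fields]\label{L:small}
There are $g\in A^r$ and an integer $b\geq0$ such that:
\begin{enumerate}[\normalfont (1)]
\item $g$ restricts to the given embedding of $X_Z$, and $\delta g$ generates $M_\mm$ for all $\mm\in\Sigma$.
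\item If $s\in M^r$ and $s\equiv\delta g\bmod\nn^{b+1}M$, then $\mm^bM_\mm\subseteq Q_l(s)_\mm$ for all $l$ and all $\mm\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i), the Chinese remainder theorem and Nakayama's lemma, there is a tuple $g$ that has the given restriction and generates the algebra $A_\mm$ for all $\mm\in\Sigma$. It satisfies (1) by Lemma~\ref{L:module}, and so does every tuple congruent to it modulo $\nn^eA$.

We change $g_1,\dots,g_r$ in turn modulo $\nn^eA$, so that
$$\dim Z^\circ(\delta g_i\mid i\in J)\leq d-2\#J\quad\text{for all }J\subseteq\{1,\dots,r\}.$$
To choose $g_j$, apply Lemma~\ref{L:large} with $K=\delta(\nn^eA)$ to the zero schemes attached to the subsets of $\{1,\dots,j-1\}$. This is possible by Lemma~\ref{L:T}. Since $d-2(r-1)<0$, each $Z^\circ(\delta g_i\mid i\neq l)$ is empty.

Let $\mm\in\Sigma$. Lemma~\ref{L:surj} applies to $\delta g$ at every prime $\pp\subsetneq\mm$. So $(M/Q_l(\delta g))_\mm$ has finite length. Choose $b$ such that it is killed by $\mm^b$, for all $l$ and $\mm$. For $s$ as in (2), we get
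$$\mm^bM_\mm\subseteq Q_l(\delta g)_\mm\subseteq Q_l(s)_\mm+\mm^{b+1}M_\mm.$$
Now (2) follows from Nakayama's lemma.
\end{proof}

\subsection{Replacing the components}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $f$ is a closed embedding, then (i) holds and $\delta f$ is isovariant. For the converse, take $g$ and $b$ from Lemma~\ref{L:small} and put $e_j:=e+(r-j)b$. For $j=0,\dots,r$, we construct a generating tuple $s$ of $M$ such that
\begin{enumerate}[(a)]
\item $s\equiv\delta g\bmod\nn^{e_j}M$,
\item for each $i\leq j$, we have $s_i=\delta f_i$ with $f_i\equiv g_i\bmod\nn^{e_j}A$,
\item $\dim Z^\circ(s_1,\dots,s_j)\leq d-2j$.
\end{enumerate}
For $j=r$, Lemma~\ref{L:module}~(2) then shows that $f$ is a closed embedding. It has the given restriction to $X_Z$, because $\nn^e\subseteq\mathfrak b$.

For $j=0$, condition (ii) gives a generating tuple of $M$. By Lemma~\ref{L:elementary}, we can move it so that (a) holds. Condition (c) is Lemma~\ref{L:T}. Now let $j<r$, suppose that $s$ satisfies (a)--(c) for $j$, and put $l=j+1$.

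\begin{step}
Moving $s_{l+1},\dots,s_r$ into general position.
\end{step}

Let $U\subseteq T^\circ$ be the open set on which $Cs_l$ generates $\mathcal E$. For $i=l+1,\dots,r$ in turn, apply Lemma~\ref{L:large} to
$$U\cap Z(s_1,\dots,s_j,s_{l+1},\dots,s_{i-1})$$
and replace $s_i$ by the resulting element of $s_i+\nn^{e_j}Cs_l$. The tuple still generates $M$ and still satisfies (a)--(c). We now have
$$\dim\bigl(U\cap Z(s_i\mid i\neq l)\bigr)\leq d-2j-2(r-l)=d-2r+2<0.$$
On the other hand, let $\eta$ be a geometric point of $Z^\circ(s_i\mid i\neq l)$. The map $M\to H^0(\eta,\mathcal L)$ is $C$-linear, so it kills $Cs_i$ for $i\neq l$. Its image spans the target, so the image of $Cs_l$ does as well. Thus $\eta$ lies in $U$. We conclude that $Z^\circ(s_i\mid i\neq l)$ is empty.

\begin{step}
Writing $s_l$ as a difference.
\end{step}

By Step~1, Lemma~\ref{L:surj} applies at every prime outside $\Sigma$. At the points of $\Sigma$, Lemma~\ref{L:small}~(2) applies, since $e_j\geq b+1$. Together they give $\nn^bM\subseteq Q_l(s)$. Therefore
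$$s_l-\delta g_l\in\nn^{e_l+b}M\subseteq\nn^{e_l}Q_l(s).$$
So there is an $f'\in g_l+\nn^{e_l}A$ with $\delta f'=s_l$ in $M_l(s)$.

\begin{step}
Restoring general position.
\end{step}

Let $K$ be the kernel of the $R$-linear map $\delta\colon A\to M_l(s)$, and let $U'\subseteq T^\circ$ be the open set on which $\delta K$ generates $\mathcal E$. Lemma~\ref{L:large} gives an $f_l\in f'+\nn^{e_l}K$ with
$$\dim\bigl(U'\cap Z(s_1,\dots,s_j,\delta f_l)\bigr)\leq d-2l.$$
We claim that $\delta f_l$ has no zero on $T^\circ\setminus U'$. Let $t$ be a point of this set, lying over $\pp$. By Lemma~\ref{L:surj}, the element $\delta f_l=s_l$ generates $M_l(s)_\pp$ over $R_\pp$. Hence $A_\pp=K_\pp+R_\pp f_l$. The fiber of $\mathcal E$ at $t$ is spanned by $\delta A$ but not by $\delta K$, so $\delta f_l(t)\neq0$. This proves the claim.

Finally, replace $s_l$ by $\delta f_l$. The class of this entry in $M_l(s)$ is unchanged, so the new tuple generates $M$. It satisfies (a)--(c) for $l$.
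\end{proof}

\section{Applications}\label{S:applications}

\subsection{First examples}
In the following cases, the global condition holds automatically.

\begin{corollary}\label{C:hasse}
Let $R$ be a ring of dimension $d$ that is of finite type over a field or over $\Z$. Let $A$ be a finite $R$-algebra and $2r\geq d+3$. Suppose that one of the following holds:
\begin{enumerate}[\normalfont (1)]
\item $2=0$ in $R$, and $A$ is unramified over $R$.
\item $A$ is \'etale and Galois over $R$, with a group $G$ of odd order.
\end{enumerate}
Then $A$ is generated by $r$ elements if and only if this holds for $A/\mm A$ over $R/\mm$, for every maximal ideal $\mm$ with finite residue field.
\end{corollary}

\begin{proof}
We have $d(\pi)\leq d$, and the diagonal is open and closed. It suffices to find one isovariant function. In case (1), take the function that is $0$ on the diagonal and $1$ elsewhere. In case (2), $X\times_SX$ is the disjoint union of the graphs of the elements of $G$, and $\sigma$ exchanges the graphs of $\gamma$ and $\gamma^{-1}$. For each pair $\{\gamma,\gamma^{-1}\}$ with $\gamma\neq1$, take the value $1$ on one graph and $-1$ on the other.
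\end{proof}

In general, (ii) does not follow from (i).

\begin{example}\label{E:sphere}
Let $A=\Z[\frac12][x_0,\dots,x_m]/(\sum x_i^2-1)$, and let $R$ be the ring of invariants of $x\mapsto-x$. Then $A$ is \'etale of degree two over $R$, so every fiber embeds into $\A^1$. An isovariant morphism to $\A^r$ gives the odd map $x\mapsto s(x,-x)$ from the real $m$-sphere to $\mathbb R^r\setminus\{0\}$. By the Borsuk--Ulam theorem, $r>m$. Examples of this kind are classical, compare \cite{SW}.
\end{example}

\subsection{Density zero}
The next lemma shows that the embeddings of Theorem~\ref{T:main} cannot be found by proving a positive density. It is the analogue of \cite[Lemma~4.4~(2)]{Lindner}.

\begin{lemma}\label{L:zero}
Let $S$ be integral of dimension $d\geq r\geq 1$ over $\F_q$, and let $\pi$ be generically \'etale of degree at least two. Let $A_1\subseteq A_2\subseteq\dots$ be finite-dimensional subspaces with union $A$. Then
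$$\lim_{t\to\infty}\frac{\#\{f\in A_t^r\mid f\colon X\to\A^r_S\text{ is a closed embedding}\}}{\#A_t^r}=0.$$
\end{lemma}

\begin{proof}
Let $U\subseteq S$ be a dense open set over which $\pi$ is \'etale, and let $Y\to U$ be the cover by ordered pairs of distinct points. Let $\mathcal P$ be the set of closed points $P\in U$ with a $\kappa(P)$-rational point of $Y$ above them. By the Lang--Weil estimate \cite{LW}, the sum $\sum_y\#\kappa(y)^{-d}$ over the closed points of $Y$ diverges. The points of degree at least two over $U$ contribute $O(\sum_P\#\kappa(P)^{-2d})$, which is finite. Hence $\sum_{P\in\mathcal P}\#\kappa(P)^{-r}=\infty$.

An embedding separates two given rational points of $X_P$ for each $P\in\mathcal P$. For finitely many $P$ and large $t$, these events are independent and have probabilities $1-\#\kappa(P)^{-r}$. The products of these numbers become arbitrarily small.
\end{proof}

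\subsection{Smooth varieties}

\begin{proof}[Proof of Theorem~\ref{T:haefliger}]
Suppose that $\pi$ and the isovariant morphism are given. Its last $r=N-n$ components restrict to an isovariant morphism on $X\times_{\A^n}X$. We have $2r\geq n+3\geq d(\pi)+3$, and condition (i) is empty. So Theorem~\ref{T:main} gives the embedding.

Conversely, let $X\subseteq\A^N$ be closed. Among the pairs consisting of a point $x\in X$ and a linear map $\pi\colon\A^N\to\A^n$, those for which $\pi$ has corank at least $c$ on $T_xX$ have codimension $c^2$. So a general $\pi$ is finite on $X$, and its locus of corank at least $c$ has dimension at most $n-c^2$. Since $c^2\geq3c-2$ for all integers $c$, we get $d(\pi)\leq n$. Complete $\pi$ to linear coordinates $f$ on $\A^N$. Then $f(x)-f(y)$ is isovariant.
\end{proof}

\subsection{Characteristic two}
For Theorem~\ref{T:two}, we need a Noether normalization with no overcrowded fiber. As in \cite{Poonen}, we add $p$-th powers to change values without changing derivatives.

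\begin{lemma}\label{L:noether}
Let $X=\Spec A$ be of finite type and dimension $n\geq1$ over a field $k$ of characteristic $p>0$, and let $u_1,\dots,u_n\in A$. There is a finite morphism $\pi\colon X\to\A^n$ such that each $\pi_i-u_i$ is a $p$-th power.

Suppose in addition that $k=\F_q$, that $N>n$, and that $X$ has at most as many closed points of each degree as $\A^N$. Then $\pi$ can be chosen such that $(X_P)_{\mathrm{red}}$ embeds into $\A^{N-n}_{\kappa(P)}$ for every closed point $P\in\A^n$.
\end{lemma}

\begin{proof}
Choose a Noether normalization $k[v_1,\dots,v_n]\subseteq A$ and module generators $b_1=1,b_2,\dots,b_\mu$. Let $A_t$ be the span of the $v^\alpha b_j$ with $|\alpha|\leq t$. Choose $\gamma\geq0$ such that $A_\gamma$ contains all $u_i$ and all $b_ib_j$. Then $A_tA_{t'}\subseteq A_{t+t'+\gamma}$. For $h\in A_t^n$, put
$$\ell:=t+2\gamma+1,\qquad\pi_i:=u_i+(v_i^\ell+h_i)^p.$$
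Then $\pi_i-v_i^{p\ell}\in A_{p\ell-\gamma-1}$. So if $\alpha_i\geq p\ell$, we have $v^\alpha b_j\in\pi_iA_{|\alpha|-1}+A_{|\alpha|-1}$. By induction, $A$ is generated over $k[\pi_1,\dots,\pi_n]$ by the $v^\alpha b_j$ with all $\alpha_i<p\ell$. Thus $\pi$ is finite, with fibers of degree at most $\mu(p\ell)^n$.

Now let $k=\F_q$. Degrees of points are taken over $\F_q$. The reduced fiber over $P$ embeds if it has at most as many closed points of each degree $e$ as $\A^{N-n}_{\kappa(P)}$. Only multiples $e$ of $\deg P$ occur. For those, $\A^{N-n}_{\kappa(P)}$ has at least $\rho_e$ points of degree $e$, where $\rho_e\sim q^e/e$ is the number of closed points of degree $e$ in $\A^1$. Choose $e_0$ such that
$$\rho_e\geq e\ \text{ for all }e\geq e_0,\qquad\sum_{e\geq e_0}\frac{(\mu q^n)^e}{e!}<1.$$

A quotient algebra of $A$ of vector space dimension $\nu$ is spanned by products of at most $\nu$ of the generators $v_i,b_j\in A_1$. Indeed, the spans of products of bounded length increase strictly until they stabilize. So $A_t$ surjects onto this quotient if $t\geq(1+\gamma)\nu$. Take $t$ large and distinguish three ranges.

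\emph{Low degree.} By hypothesis, the reduced scheme of points of degree less than $e_0$ embeds into $\A^N$. Require that $\pi$ agrees there with the first $n$ coordinates of such an embedding. This prescribes the values of $h$ at these points, and it settles all $e<e_0$. Choose $h$ uniformly at random subject to this requirement.

\emph{Medium degree.} Let $e_0\leq e\leq t^{1/3}$. If a fiber contains $e$ closed points of degree $e$, then there are $e$ elements of $X(\F_{q^e})$, lying over distinct closed points of degree $e$, with the same image. For any $e$ elements over such points, the values of $\pi$ are independent and uniformly distributed in $\F_{q^e}^n$, by the surjectivity above. Since $\#X(\F_{q^e})\leq\mu q^{ne}$, the probability of a coincidence is at most
$$\frac{(\mu q^{ne})^e}{e!}\,q^{-ne(e-1)}=\frac{(\mu q^n)^e}{e!}.$$
So there is an $h$ such that, for all $e$ in this range, every fiber has fewer than $e\leq\rho_e$ points of degree $e$.

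\emph{High degree.} For $e>t^{1/3}$ and large $t$, we have $\rho_e\geq\mu(p\ell)^n$, and there is nothing to check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
The condition in (2) is necessary. Assume it if $k$ is finite. Let $u\colon X\to\A^{N-2}$ be unramified and put $r=N-n\geq2$. Apply Lemma~\ref{L:noether} to $u_1,\dots,u_n$ to get $\pi\colon X\to S=\Spec R=\A^n$. Let $\nu$ bound the degrees of its fibers.

Let $T\subseteq X\times_SX\times_SX$ be the open set of triples $(x,y,z)$ of distinct points. Its dimension is at most $n$. Apply Lemma~\ref{L:large} with $\mathcal E=\mathcal O_T^2$, $\lambda=1$, $V=A$ and the map
$$a\mapsto\bigl(a(x)-a(y),\,a(x)-a(z)\bigr).$$
Let $\Sigma$ be the union of $\Sigma_0$ and the set of closed points with $\#\kappa(P)<\nu$, and let $\nn$ be its ideal. If $k$ is infinite, then $\Sigma$ is empty.

For each $P\in\Sigma$, fix an embedding $(X_P)_{\mathrm{red}}\hookrightarrow\A^r_{\kappa(P)}$. For $1\leq i\leq r-2$, add a square to $u_{n+i}$ to obtain a function $g_i$ that agrees with the $i$-th coordinate of these embeddings. Let $K\subseteq A$ be the product of $\nn$ and the $R$-module spanned by the squares. As $A$ spans the functions on any three distinct geometric points, so do its squares. Thus $K$ generates $\mathcal E$ over $S\setminus\Sigma$. By Lemma~\ref{L:large}, we can change the $g_i$ in turn by elements of $K$, so that the part of $Z(g_1,\dots,g_{r-2})$ over $S\setminus\Sigma$ has dimension at most
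$$n-2(r-2)=3n-2N+4\leq1.$$

Consider the finite morphism $\pi'=(\pi,g)\colon X\to\A^{N-2}$. The differentials of its components generate the same module as those of $u$, so $\pi'$ is unramified. Its fibers are therefore geometrically reduced. As $T$ is finite over $\Sigma$, the estimate above gives $d(\pi')\leq1$.

We check condition (i) for $\pi'$ and $\A^2$. A fiber of $\pi'$ above a point of $\Sigma$ is embedded by the last two coordinates of the fixed embedding. Any other closed fiber is a reduced scheme with at most $\nu$ points over a field $\kappa$ with at least $\nu$ elements. For finite $\kappa$, the plane $\A^2_\kappa$ has at least $\#\kappa$ closed points of each degree, so this fiber embeds as well. Condition (ii) holds as in Corollary~\ref{C:hasse}~(1). Since $2\cdot2\geq d(\pi')+3$, Theorem~\ref{T:main} embeds $X$ into $\A^{N-2}\times\A^2$.
\end{proof}

\subsection{Sharpness of the range}
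The last example shows that the constant $3$ in Theorem~\ref{T:main} cannot be replaced by $1$. We leave the case $2r=d(\pi)+2$ open.

\begin{example}\label{E:sharp}
Let $X$ be the real affine quadric whose real points form the unit sphere $S^{2r-1}\subseteq\mathbb C^r$. The group $\Z/3$ acts freely on the scheme $X$ through multiplication by $\omega=e^{2\pi i/3}$. Let $\pi\colon X\to S$ be the quotient. Then $d(\pi)=2r-1$. Condition (i) is empty, and (ii) holds as in Corollary~\ref{C:hasse}~(2).

Suppose that $X$ embeds into $\A^r_S$. On real points, we get a continuous map $f\colon S^{2r-1}\to\mathbb R^r$ that is injective on every orbit. Put
$$\Phi(z):=f(z)+\omega^{-1}f(\omega z)+\omega^{-2}f(\omega^2z)\in\mathbb C^r.$$
Then $\Phi(\omega z)=\omega\Phi(z)$, and
$$\operatorname{Im}\Phi(z)=\frac{\sqrt3}2\bigl(f(\omega^2z)-f(\omega z)\bigr)\neq0.$$
So $\Phi/|\Phi|$ is an equivariant self-map of $S^{2r-1}$ that misses the real vectors. Its degree is therefore zero. But an equivariant self-map of a sphere with a free $\Z/3$-action has degree congruent to $1$ modulo $3$. Hence there is no embedding.
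\end{example}

\end{document}
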